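\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}

\def\A{{\cal A}}
\def\B{{\cal B}}
\def\D{{\cal D}}
\def\HH{{\cal H}}
\def\RR{{\cal R}}
\def\VV{{\cal V}}
\def\Y{{\cal Y}}
\def\ZZ{{\cal Z}}
\def\R{\mathbb R}
\def\Z{\mathbb Z}
\def\q{\mathfrak q}
\def\dd{\mathfrak d}
\def\Im{\mathrm{Im}\,}
\def\fin{\null\hfill$\blacksquare$\medskip}
\def\step#1{\medskip{\em #1.\ }}
\newtheorem{theorem}{Theorem}

\title{Factors disjoint from mixing for connected groups and linear groups}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle
\begin{abstract}
Parreau's theorem on factors disjoint from mixing holds, along every sequence, for all connected locally compact groups, and it fails for every countable group with a non-abelian free subgroup. If a compactly generated Lie group has a linear or solvable group of components, the theorem holds for all its quotients exactly when this group of components is virtually nilpotent.
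\end{abstract}

Let $G$ be a locally compact second countable group with identity component $G^\circ$, and let $T$ be a measure-preserving action of $G$ on a standard probability space $(X,\B,\mu)$. We also write $T_g$ for the operator $f\mapsto f\circ T_g^{-1}$ on $L^2(X)$. A {\em limit} of the action is a Markov operator $V$ obtained as the weak limit of a sequence $T_{g_n}$ with $g_n\to\infty$. We denote by $\A_V$ the $\sigma$-algebra generated by the range of $V$. It need not be invariant, and the factor {\em generated} by a family of limits is the smallest invariant $\sigma$-algebra containing the corresponding $\A_V$. The action is {\em mixing along} $(g_n)$ if $T_{g_n}\to0$ weakly on the space $L^2_0(X)$ of functions with zero integral. It is {\em mixing} if this holds whenever $g_n\to\infty$.

We say that $G$ has the {\em Parreau property} if each non-mixing action of $G$ has a non-trivial factor disjoint from all mixing actions. Parreau \cite{P} established this for $\Z$, using the factor generated by a limit. Lema\'nczyk showed that joining such a factor to a system disjoint from mixing preserves the disjointness (see the account in \cite{FMZ}). Farhangi, Moreira and Zelada \cite{FMZ} prove both results for countable abelian groups, with mixing along any prescribed set of ultrafilters, and they suggest an extension to non-commutative groups. The abelian arguments use the fact that $V$ commutes with the action. We shall see that a substitute for this fact is always available on $G^\circ$. This gives the theorem for all connected groups (Theorem~\ref{pos}), although it fails for many of their lattices (Theorem~\ref{neg}), and it leads to an exact criterion for linear groups (Theorem~\ref{iff}).

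Recall that $G$ is {\em almost connected} if $G/G^\circ$ is compact. The FC-centre of a group is the subgroup of elements with finitely many conjugates. A group is {\em FC-hypercentral} if the transfinite series of its successive FC-centres exhausts it; virtually nilpotent groups are examples. Our hypothesis on $G$ is the following.
\begin{itemize}
\item[(H)] For some compact normal subgroup $K$, the abstract group $G/KG^\circ$ is FC-hypercentral.
\end{itemize}
By the Gleason--Yamabe theorem \cite{MZ}, an almost connected group has arbitrarily small compact normal subgroups $K$ such that $G/K$ is a Lie group with finitely many components. It therefore satisfies (H), with $G/KG^\circ$ finite. All nilpotent locally compact groups satisfy (H). So do all compactly generated groups of polynomial growth, by the theorems of Losert \cite{L} and Gromov \cite{G}.

\begin{theorem}\label{pos}
Consider any action of $G$.

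{\rm(a)} If $G$ satisfies {\rm(H)}, the factor generated by all the limits is disjoint from every mixing action. Hence $G$ has the Parreau property.

{\rm(b)} If $G$ is almost connected and $g_n\to\infty$, the factor generated by the limits along subsequences of $(g_n)$ is disjoint from every action which is mixing along $(g_n)$.

In both cases, if this factor is joined with such a mixing system $Y$ and with a third system $Z$, and if $Z$ is independent of $Y$ in the joining, then the factor and $Z$ are jointly independent of $Y$.
\end{theorem}
{\em Proof.\ } Extend the joining to a joining of $X$, $Y$ and $Z$ by a relatively independent product. Each limit on $X$ is the restriction of a limit, along a subsequence, on this larger system. We may thus assume that $Y$ is a factor $\Y$ of $X$. We must prove that the factor in the statement, together with any factor independent of $\Y$, is independent of $\Y$.

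Let $L$ be a subgroup of $G$, not necessarily closed. Call a $\sigma$-algebra $\A\subset\B$ {\em $L$-neutral} if it is $L$-invariant and satisfies the following condition: whenever a $\sigma$-algebra $\ZZ$ is independent of $\Y$ and invariant under a finite index subgroup of $L$, the join $\A\vee\ZZ$ is independent of $\Y$. It is enough to show that the relevant $\A_V$ all lie in one $G$-neutral $\sigma$-algebra.

Let $B$ be the unit ball of $L^\infty(X)$. For a limit $V=\lim T_{g_n}$, put
$$C_V=\{k\in G:\ T_kV(B)=V(B)\}.$$
This subgroup preserves $\A_V$. If a subsequence of $g_n^{-1}kg_n$ converges to $k'$, then $T_kV=VT_{k'}$ by strong continuity. Therefore
\begin{equation}\label{escape}
k\notin C_V\quad\Longrightarrow\quad g_n^{-1}kg_n\to\infty .
\end{equation}

\step{1. The induction on products}
We claim that {\em if $\Y$ is mixing along $(g_n)$, and infinitely many $g_n$ lie in one coset $Lc$ of a subgroup $L\subset C_V$, then $\A_V$ is $L$-neutral}. The argument is Parreau's induction \cite{P}, with a compactness estimate in place of commutation.

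Let $\ZZ$ be independent of $\Y$ and invariant under a finite index subgroup $L'$ of $L$. Pass to a subsequence lying in one coset $L'c'$, and multiply it on the right by $c'^{-1}$. This changes neither $V(B)$ nor the mixing of $\Y$, so we may assume that $g_n\in L'$. For $r\ge0$, the set
$$P_r=\{\varphi\cdot Vf_1\cdots Vf_r:\ \varphi\in B\cap L^\infty(\ZZ),\ f_1,\dots,f_r\in B\}$$
is $L'$-invariant. We have to show that $\int Fh\,d\mu=0$ for all $r$, all $F\in P_r$ and all $h\in L^2_0(\Y)$. For $r=0$ this is the assumption on $\ZZ$. Suppose that it holds for $r$.

Write $Vf(x)=\int f\,d\lambda_x$ with probability measures $\lambda_x$, and give $X\times X^r$ the measure $\int\delta_x\otimes\lambda_x^{\otimes r}\,d\mu(x)$. View $\Y$ and $\ZZ$ on the first coordinate, and let $\D=\ZZ\otimes\B^{\otimes r}$. The function $\varphi\cdot Vf_1\cdots Vf_r$ is the conditional expectation of $\varphi\otimes f_1\otimes\dots\otimes f_r$ on the first coordinate. The induction hypothesis thus says that $\D$ and $\Y$ are independent. Fix $f\in B$, as a function of the first coordinate. The operator
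$$\Phi:L^2(\Y)\to L^2(\D),\qquad \Phi h=E(fh\mid\D),$$
has the bounded kernel $E(f\mid\D\vee\Y)$ on a product probability space. It is Hilbert--Schmidt, hence compact. For $F\in P_r$ and $h\in L^2_0(\Y)$, since $T_{g_n}^{-1}F\in P_r$, we get
$$\Bigl|\int F\cdot Vf\cdot h\,d\mu\Bigr|
=\lim_n\Bigl|\int T_{g_n}^{-1}F\cdot f\cdot T_{g_n}^{-1}h\,d\mu\Bigr|
\le\limsup_n\|\Phi T_{g_n}^{-1}h\|_2 .$$
The last term is zero because $T_{g_n}^{-1}h\to0$ weakly. This proves the claim.

\step{2. The identity component}
We now show that {\em $G^\circ\subset C_V$ for every limit $V$}, with no hypothesis on $G$. Applying the Mautner phenomenon to weak limits is a classical idea; see \cite{HM} and \cite{Mz}.

We use Moore's theorem \cite{M}. Let $Q$ be a connected Lie group with Lie algebra $\q$, and let $u\in\q$. Let $\mathfrak h$ be the smallest ideal such that $\mathrm{Ad}(\exp\R u)$ acts on $\q/\mathfrak h$ as a relatively compact group. Then, in any continuous unitary representation, a vector fixed by $\exp\R u$ is fixed by $\exp\mathfrak h$. When $\mathrm{ad}\,u$ is nilpotent we have $[u,\q]\subset\mathfrak h$, so $\mathfrak h+\R u$ is an ideal. In that case the vectors fixed by $\exp\R u$ are all fixed by a normal subgroup containing $\exp\R u$.

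Let $\pi$ be a continuous unitary representation of $Q$. We first prove that the set
$$\VV=\{W:\ \|W\|\le1,\ \pi(Q)W=W\pi(Q)\}$$
is closed under weak limits of sequences. Let $W_n\in\VV$ tend weakly to $W$. Let $M_1$ and $M_2$ be the kernels of the subrepresentations generated by $\Im W$ and $\Im W^*$ respectively. Put $Q_i=Q/M_i$, with Lie algebra $\q_i$. By construction,
\begin{equation}\label{faithful}
\mbox{no non-trivial normal subgroup of $Q_1$ fixes $\Im W$ pointwise,}
\end{equation}
and the same holds for $Q_2$ and $\Im W^*$. The projection $\Pi_i$ onto the $M_i$-fixed vectors commutes with $\pi$, and $W=\Pi_1W\Pi_2$. So we may replace $W_n$ by $\Pi_1W_n\Pi_2$. Then
$$D_n=\{(k,k')\in Q_1\times Q_2:\ \pi(k)W_n=W_n\pi(k')\}$$
is a well-defined closed subgroup which projects onto both factors. Its Lie algebra $\dd_n\subset\q_1\oplus\q_2$ projects onto both summands. Define $D$ in the same way from $W$. Along a subsequence, the spaces $\dd_n$, $\dd_n\cap\q_1$ and $\dd_n\cap\q_2$ have constant dimensions and converge in the Grassmannians. By strong continuity of $\pi$, the limit $\dd$ of $\dd_n$ is contained in the Lie algebra of $D$. In particular, $\exp\R u$ fixes $\Im W$ pointwise for $u\in\dd\cap\q_1$, and it fixes $\Im W^*$ pointwise for $u\in\dd\cap\q_2$.

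Since $\dd_n$ projects onto $\q_1$, the space $\dd_n\cap\q_1$ is an ideal of $\q_1$. The limit of these ideals is an ideal contained in $\dd$, and it is zero by (\ref{faithful}). Hence $\dd_n\cap\q_1=0$, and likewise $\dd_n\cap\q_2=0$. Thus $\dd_n$ is the graph of a Lie algebra isomorphism $\theta_n:\q_2\to\q_1$.

Let $u\in\dd\cap\q_1$. Then $u=\lim\theta_nu_n$ with $u_n\to0$ in $\q_2$. The maps $\mathrm{ad}(\theta_nu_n)$ and $\mathrm{ad}\,u_n$ have the same characteristic polynomial, so $\mathrm{ad}\,u$ is nilpotent. Moore's theorem and (\ref{faithful}) give $u=0$. Likewise $\dd\cap\q_2=0$. As $\dim\dd=\dim\q_1=\dim\q_2$, the space $\dd$ projects onto both summands. By connectedness $D$ projects onto $Q_1$ and $Q_2$, which means that $W\in\VV$.

Return to $V=\lim T_{g_n}$. Choose compact normal subgroups $K_j$ of $G^\circ$, shrinking to the identity, such that $G^\circ/K_j$ is a Lie group. The conditional expectations $E_j$ onto the $K_j$-invariant functions commute with the action of $G^\circ$ and tend strongly to the identity. Since $G^\circ$ is normal in $G$, each $E_jT_{g_n}E_j$ belongs to the set $\VV$ for the representation of $G^\circ/K_j$ on $E_jL^2(X)$. The same is then true of $E_jVE_j$. Given $k\in G^\circ$, there are therefore $k_j\in G^\circ$ with
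$$T_kE_jVE_j=E_jVE_jT_{k_j}.$$
If $J$ is a weak limit of a subsequence of the Markov operators $E_jT_{k_j}$, we obtain $T_kV=VJ$. Hence $T_kV(B)\subset V(B)$. Applying this also to $k^{-1}$ gives $k\in C_V$.

By (\ref{escape}), the group $C_V$ also contains the compact normal subgroup $K$. With $N_0=KG^\circ$, we conclude that
\begin{equation}\label{base}
N_0\subset C_V\quad\mbox{for every limit }V.
\end{equation}

\step{3. From a subgroup to the whole group}
A finite join of $L$-neutral $\sigma$-algebras is $L$-neutral, as one sees by adding them to $\ZZ$ one at a time. Independence passes to directed unions, so there is a largest $L$-neutral $\sigma$-algebra $\RR(L)$. Since $\Y$ is $G$-invariant, $T_k\RR(L)=\RR(kLk^{-1})$. Moreover, if $L\subset M$, an $L$-neutral $\sigma$-algebra which is $M$-invariant is $M$-neutral.

Let $L'$ have finite index in $L$, and let $L''\subset L'$ be normal of finite index in $L$. The definition gives $\RR(L)\subset\RR(L')\subset\RR(L'')$. The last algebra is $L$-invariant, so it is contained in $\RR(L)$. Thus
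\begin{equation}\label{index}
\RR(L')=\RR(L)\quad\mbox{if }[L:L']<\infty.
\end{equation}

This already proves (b). There we can take $N_0$ of finite index in $G$. For each limit $V$ along a subsequence of $(g_n)$, step 1, (\ref{base}) and (\ref{index}) give $\A_V\subset\RR(N_0)=\RR(G)$.

For (a), let $N_{\alpha+1}/N_\alpha$ be the FC-centre of $G/N_\alpha$, and take unions at limit ordinals. By (H) this series of normal subgroups reaches $G$. We claim that
\begin{equation}\label{ascent}
\RR(L)\subset\RR(G)\quad\mbox{for every subgroup }L\supset N_0 .
\end{equation}
Put $L_\alpha=LN_\alpha$. We check by transfinite induction that $\RR(L_\alpha)$ increases with $\alpha$. If $k\in N_{\alpha+1}$, the elements of $L_\alpha$ which commute with $k$ modulo $N_\alpha$ form a finite index subgroup of $L_\alpha$ normalized by $k$. By (\ref{index}), $T_k$ preserves $\RR(L_\alpha)$. So this algebra is $L_{\alpha+1}$-invariant, and it is contained in $\RR(L_{\alpha+1})$. If $\beta$ is a limit ordinal, the increasing join of the $\RR(L_\alpha)$, $\alpha<\beta$, is $L_\beta$-invariant. It is $L_\beta$-neutral, because a finite index subgroup of $L_\beta$ meets each $L_\alpha$ in a subgroup of finite index. This proves (\ref{ascent}).

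\step{4. End of the proof of {\rm(a)}}
Let $\HH$ be the orthogonal complement of $L^2(\RR(G))$; it is $G$-invariant. Call a subset of $G$ {\em null} if $T_g\to0$ weakly on $\HH$ as $g$ tends to infinity in $G$ while staying in that subset. Finite unions of translates of null sets are null. It suffices to prove that $G$ is null, for then every limit vanishes on $\HH$ and has its range in $L^2(\RR(G))$.

Otherwise, let $\beta$ be the least ordinal such that $N_\beta$ is not null. There are a limit $V=\lim T_{g_n}$ with $g_n\in N_\beta$ and a unit vector $\xi\in\HH$ such that $\eta=V\xi\ne0$. We show that the $g_n$ lie in finitely many cosets $C_Vc$. For $\beta=0$ this follows from (\ref{base}). If $\beta>0$, the conjugacy class of any $k\in N_\beta$ lies in finitely many cosets of some $N_\alpha$ with $\alpha<\beta$, so it is null. With (\ref{escape}) this gives
\begin{equation}\label{orth}
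\langle T_{g_n^{-1}kg_n}\xi,\xi\rangle\to0\quad\mbox{for }k\in N_\beta\setminus C_V.
\end{equation}
Suppose that the $g_n$ meet infinitely many cosets. Since $\langle\eta,T_{g_n}\xi\rangle\to\|\eta\|^2$, for any $r$ we can choose terms $a_1,\dots,a_r$ of the sequence, in distinct cosets, with $|\langle\eta,T_{a_i}\xi\rangle|\ge\|\eta\|^2/2$. By (\ref{orth}) for $k=a_ja_i^{-1}$, the $r$ vectors $T_{a_i^{-1}g_n}\xi$ are asymptotically orthonormal as $n\to\infty$. Their scalar products with $\xi$ tend to $\langle\eta,T_{a_i}\xi\rangle$. Bessel's inequality gives $r\|\eta\|^4/4\le1$, which is false for large $r$.

Step 1 now applies with $L=C_V$. By (\ref{base}) and (\ref{ascent}) we get $\A_V\subset\RR(C_V)\subset\RR(G)$. Thus $\eta$ belongs both to $\HH$ and to $L^2(\RR(G))$, a contradiction.

\fin

In particular $\mathrm{SL}_d(\R)$, $d\ge2$, and the solvable group $\mathrm{Sol}=\R^2\rtimes\R$ have the Parreau property. By the next theorem, their lattices do not. Its hypothesis concerns only a subgroup, whose position in the ambient group is arbitrary. The action is a generalized Bernoulli shift over a cyclic subgroup (compare \cite[Example 4.1]{TD}), and the mixing system is modelled on the difference map of Ornstein and Weiss \cite{OW}.

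\begin{theorem}\label{neg}
Let $\Gamma$ be a countable group containing either a non-abelian free group, or a finitely generated metabelian group which is not virtually nilpotent. Then $\Gamma$ has a weakly mixing, non-mixing action none of whose non-trivial factors is disjoint from all mixing actions.
\end{theorem}
{\em Proof.\ } We first find $t\in\Gamma$ of infinite order such that each $H_m=\langle t^m\rangle$, $m\ge1$, is a proper subgroup of some $F_m\subset\Gamma$ with
\begin{equation}\label{mal}
H_m\cap cH_mc^{-1}=\{e\}\quad\mbox{for all }c\in F_m\setminus H_m .
\end{equation}
If $t$ and $s$ freely generate a free group, take $F_m=\langle t^m,s\rangle$.

In the other case, let $\Lambda$ be the metabelian subgroup. Its derived group $A$, written additively, is a finitely generated module over the Noetherian ring $\Z[\Lambda/A]$. Some $t$ in a finite generating set of $\Lambda$ satisfies $(t^m-1)^rA\ne0$ for all $m,r\ge1$. Otherwise $A$ and suitable powers of the generators would generate a nilpotent subgroup of finite index (see \cite[\S4.2]{B}). The kernels of $(t^{n!}-1)^n$ are increasing submodules, so they are constant from some index $n$ on. For this $n$, the module $A'=(t^{n!}-1)^nA$ is non-zero, and $t^j-1$ is injective on $A'$ for every $j\ne0$. Hence $t$ has infinite order and $A'\cap\langle t\rangle$ is trivial. The group $F_m=A'\rtimes H_m$ satisfies (\ref{mal}), since conjugation by $a\in A'$ sends $t^j$ to the element $(a-t^ja,\,t^j)$.

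Put $H=\langle t\rangle$, and let $\Gamma$ act on $X=\{\pm1\}^{\Gamma/H}$ with the uniform product measure. It permutes the orthonormal basis formed by the functions $x_S=\prod_{p\in S}x_p$, for $S\subset\Gamma/H$ finite. By (\ref{mal}) the set $\Gamma/H$ is infinite. So every non-empty $S$ has an infinite orbit, and the action is weakly mixing. It is not mixing, because $t$ fixes the coordinate at the point $H$.

Let $\A$ be a non-trivial factor. If it is mixing, it is not disjoint from itself and we are done. Suppose that it is not mixing. Matrix coefficients vanish at infinity on the closed span of those $x_S$ for which $S$ has a finite stabilizer. There are therefore a real $f\in L^2(\A)$ and a non-empty $S$ with infinite stabilizer such that $\int fx_S\,d\mu\ne0$. After a translation, $S$ contains the point $H$. Its pointwise stabilizer is then an infinite subgroup of $H$, say $H_m$. By the mean ergodic theorem we may assume that $f$ is $H_m$-invariant.

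The coefficients of $f$ in the basis vanish on infinite $H_m$-orbits. Hence $f$ depends only on the coordinates in the set $I$ of points with a finite $H$-orbit. We have $S\subset I=M/H$, where
$$M=\{c\in\Gamma:\ H\cap cHc^{-1}\ne\{e\}\}$$
is a subgroup, the commensurator of $H$. Choose $b\in F_m\setminus H_m$. By (\ref{mal}), $b\notin M$, so $I$ and $bI$ are disjoint. By independence, $f\cdot T_bf\in L^2(\A)$ and
\begin{equation}\label{corr}
\int f\cdot T_bf\cdot x_S\,x_{bS}\,d\mu=\Bigl(\int fx_S\,d\mu\Bigr)^2>0 .
\end{equation}

Next we join $X$ with the shift on $\{\pm1\}^J$, where $J=\Gamma/H_m$. For $j=gH_m$, put $S_j=gS$. Call two distinct points $j,j'$ neighbours if $S_j\cap S_{j'}\ne\emptyset$. Each point has finitely many neighbours. Indeed, for $p,p'\in S$, the set $\{g:gp=p'\}$ is a left coset of the stabilizer of $p$, and this infinite cyclic group contains $H_m$ with finite index.

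Take uniform variables $U_j$ in $[0,1]$ and fair signs $\varepsilon_j$, for $j\in J$, all independent of each other and of $x\in X$. Select $j$ if $U_j>U_{j'}$ for every neighbour $j'$. Put $y_j=x_{S_j}$ if $j$ is selected, and $y_j=\varepsilon_j$ otherwise. The selected sets $S_j$ are pairwise disjoint. So, conditionally on $(U_j)$, the $y_j$ are independent fair signs. The law of $(x,y)$ is $\Gamma$-invariant, and it is thus a joining of the two shifts. The distinct points $j_0=H_m$ and $j_1=bH_m$ are not neighbours, so both are selected with some probability $q>0$. We have
\begin{equation}\label{cond}
E(y_{j_0}y_{j_1}\mid x)=q\,x_S\,x_{bS}.
\end{equation}

Consider the characters $y_D=\prod_{j\in D}y_j$, where the finite set $D$ meets each fibre of $J\to\Gamma/F_m$ in an even number of points. They form a $\Gamma$-invariant group, so they are an orthonormal basis for a factor $\Y$ of $\{\pm1\}^J$. A non-empty such $D$ contains two points $gH_m$ and $gcH_m$ with $c\in F_m\setminus H_m$. By (\ref{mal}), only the identity fixes both, and so $D$ has a finite stabilizer. Hence $\Y$ is mixing. The function $y_{j_0}y_{j_1}$ lies in $L^2_0(\Y)$, and by (\ref{corr}) and (\ref{cond}) it is not orthogonal to $f\cdot T_bf$. So $\A$ is not disjoint from $\Y$.

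\fin

The two theorems meet for linear groups and for solvable groups. Below, Lie groups may have infinitely many components and may be discrete. Quotients are taken by closed normal subgroups, and they include $G$ itself.

\begin{theorem}\label{iff}
Let $G$ be a compactly generated Lie group. Assume that $G$ is a closed subgroup of some $\mathrm{GL}_d(\R)$, or that $G/G^\circ$ is linear over some field, or that $G/G^\circ$ is virtually solvable. Then all quotients of $G$ have the Parreau property if and only if $G/G^\circ$ is virtually nilpotent.

A finitely generated virtually metabelian group has the Parreau property if and only if it is virtually nilpotent.
\end{theorem}
{\em Proof.\ } The last assertion follows at once from Theorems~\ref{pos} and~\ref{neg}. If $\Gamma=G/G^\circ$ is virtually nilpotent, so is the group of components of every quotient of $G$, and Theorem~\ref{pos} applies.

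Suppose that the finitely generated group $\Gamma$ is not virtually nilpotent. By a theorem of Groves, a finitely generated solvable group which is not virtually nilpotent has a virtually metabelian quotient which is not virtually nilpotent \cite[Theorem 1.6 and \S5]{B}. This extends to virtually solvable groups: apply it to a solvable normal subgroup of finite index, and intersect the finitely many conjugates of the kernel. So if $\Gamma$ is virtually solvable, Theorem~\ref{neg} applies to one of its quotients. If $\Gamma$ is linear and not virtually solvable, it contains a non-abelian free group by the Tits alternative \cite{T}, and Theorem~\ref{neg} applies to $\Gamma$.

Finally, let $G$ be closed in $\mathrm{GL}_d(\R)$. The normalizer $N$ of $G^\circ$ is the stabilizer of its Lie algebra, so it is real algebraic and has finitely many components. The group $\Gamma$ embeds in $Q=N/G^\circ$. Its finite index subgroup $\Gamma\cap Q^\circ$ is a central extension of its image under the adjoint representation of $Q$. Hence $\mathrm{Ad}(\Gamma)$ is a linear quotient of $\Gamma$ which is not virtually nilpotent, and the preceding paragraph applies to it.

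\fin

{\em Variant.\ } Outside these classes, hypothesis (H) is not necessary. A change in step 4 shows that {\em the conclusion of Theorem~\ref{pos}{\rm(a)} holds for every discrete group $G$ of finitely supported permutations of $\{1,2,\dots\}$}. This includes the infinite alternating group, which is simple and has trivial FC-centre.

Step 1 and the definitions of $\RR(G)$ and $\HH$ do not use (H). Suppose again that $V=\lim T_{g_n}$ is a limit, that $\xi\in\HH$ is a unit vector, and that $\delta=\|V\xi\|^2>0$. By a diagonal extraction, we may assume that the $g_n$ are distinct and that, for each $p$, the sequence $g_n(p)$ is eventually constant or tends to infinity.

Fix $r\ge8/\delta^2$ and an integer $\ell$. Choose distinct terms $a_1,\dots,a_r$ of the sequence so late that $\mathrm{Re}\langle V\xi,T_{a_i}\xi\rangle>\delta/2$, and that $a_i(p)$ is the final value of $g_n(p)$ for each $p\le\ell$ of the first kind. For large $n$, the unit vectors $v_i=T_{a_i^{-1}g_n}\xi$ satisfy $\|\sum v_i\|\ge r\delta/2$. Hence $\mathrm{Re}\langle v_i,v_j\rangle\ge\delta^2/8$ for some $i\ne j$. In other words,
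$$w_\ell=g_n^{-1}a_ja_i^{-1}g_n\ne e\quad\mbox{satisfies}\quad
\mathrm{Re}\langle T_{w_\ell}\xi,\xi\rangle\ge\delta^2/8 .$$
If $n$ is large enough, $w_\ell$ fixes every $p\le\ell$: either $g_n(p)=a_i(p)=a_j(p)$, or $g_n(p)$ is outside the supports of $a_1,\dots,a_r$. Thus $w_\ell\to\infty$, and each element of $G$ commutes with $w_\ell$ for large $\ell$. A limit $V'$ along a subsequence of $(w_\ell)$ has $C_{V'}=G$ and $V'\xi\ne0$. Step 1 gives $V'\xi\in L^2(\RR(G))\cap\HH$, a contradiction.

\fin

Two questions are not settled here. The first is whether the quotients can be omitted from Theorem~\ref{iff}; a test case is the semidirect product of the discrete Heisenberg group by $\Z$, acting hyperbolically on the abelianization. The second is whether Theorem~\ref{pos}(b) holds for all groups satisfying (H).

\end{document}
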